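# Optimal denominators in the Putinar–Vasilescu Positivstellensatz

Claude

*Autonomous unpublished manuscript*

### Introduction

This paper determines how large a power of the universal denominator $\Delta(t)=1+\|t\|^2$ is needed to decompose a polynomial which is positive on a semi-algebraic set. The answer is sharp simultaneously in the degree of the polynomial and in its condition number.

Let $p,p_1,\dots,p_m$ be real polynomials of even degrees on $\mathbf R^n$, with homogenizations $P,P_1,\dots,P_m$. Let $\mathbf S$ be the unit sphere of $\mathbf R^{n+1}$, and let $S\subset\mathbf S$ be defined by $P_1\ge0,\dots,P_m\ge 0$. Putinar and Vasilescu [14, Th. 4.2] proved that if $P>0$ on $S$, then for some $N$
$$\Delta^Np=\sigma_0+\sigma_1p_1+\dots+\sigma_mp_m,\tag{0.1}$$
where the $\sigma_j$ are sums of squares of polynomials. Their separation argument gives no value of $N$. Fix $p_1,\dots,p_m$, and normalize $p$ by
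$$\deg p=2d\ge2,\qquad P\ge1\ \text{on }S,\qquad |P|\le\kappa\ \text{on }\mathbf S,\qquad\kappa\ge1.\tag{0.2}$$
We prove that one can take $N\le C\,\Omega_m(d,\kappa)$, where $C$ depends only on $n,p_1,\dots,p_m$, and
$$\Omega_m(d,\kappa)=\begin{cases}d\,\kappa^{1/4},&m=0,\\ d\,\kappa^{1/2}\log(2d\kappa),&m=1,2,\\ d\,\kappa^{1/2}\log^2(2d\kappa),&m\ge3.\end{cases}$$
For every $n\ge3$ and every $m\ge 0$, a single system of constraints attains this order for all $d\ge2$ and all $\kappa$ above an absolute constant. We also obtain the jointly sharp degree bounds in the theorems of Putinar and Schmüdgen.

For $m=0$, Reznick [15] obtained $N=O(d^2\kappa)$, and Fang and Fawzi [6] obtained $O_d(\kappa^{1/2})$. In the presence of constraints, polynomial bounds whose exponents depend on the constraints were given in [12], [1], [8].

The closest results are two preprints of October 2026. Blomenhofer et al. [2] announced, with formal verification, the optimal dependence on $\kappa$ for a fixed objective. It is $\kappa^{1/2}\log^2\kappa$ for Archimedean quadratic modules, $\kappa^{1/2}\log\kappa$ for preorderings, and $\kappa^{1/4}$ for regular constraints such as the sphere. Zhao and Gan [18] proved the first of these orders uniformly for objectives of bounded degree, as well as the order $\kappa^{1/2}\log\kappa$ for two generators. In both works the constants depend on the degree in an unspecified way. Thus the powers of $\kappa$ and $\log\kappa$ above are theirs. What is new is the optimal dependence on $d$, jointly with $\kappa$, in the upper and in the lower bounds.

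The main device is a localization on the sphere. We average Taylor expansions, with remainders dominated by sums of squares, against a squared polynomial kernel. This reduces the problem for all degrees to the problem for affine functions or, when $m=0$, to an elementary lemma on cubics.

## 1. Preliminaries

Let $A$ be the algebra of real polynomial functions on $\mathbf S$, with coordinates $x=(x_0,\dots,x_n)$ and supremum norm $\|\cdot\|$. Let $A_k$ consist of the restrictions of polynomials of degree at most $k$, and let $\Sigma_k$ be the cone of sums of squares of elements of $A_k$. For a finite family $G\subset A$, put
$$M_r(G)=\Sigma_r+\sum_{g\in G}g\,\Sigma_r .$$
Non-integer indices are rounded down. The letters $C,c$ denote positive constants depending only on $n$ and the fixed constraints. We write $T_j$ for the Chebyshev polynomials, and $g^J=\prod_{j\in J}g_j$.

We use the following standard facts.

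- A trigonometric polynomial $q$ of degree $k$ satisfies $\|q'\|_\infty\le k\|q\|_\infty$ (Bernstein). A form $F$ of degree $k$ satisfies $\|\nabla F(x)\|\le k\|F\|$ on the unit ball (Kellogg [10]).
- A univariate polynomial of degree at most $2k$ which is nonnegative on $[a,b]$ equals $\sigma+(t-a)(b-t)\sigma'$, with sums of squares $\sigma,\sigma'$ of degree at most $2k$.
- If a finite system of inequalities $f_i\ge0$ has no solution on $\mathbf S$, then $-1$ lies in the preordering generated by the $f_i$ in $A$. The degrees in this representation are bounded in terms of $n$ and of the number and degrees of the $f_i$ (see [11]).
- The average of a continuous map from $\mathbf S$ into a finite-dimensional convex cone lies in that cone.

LEMMA 1.1. *Let $\deg p=2d$. If $P\in M_r(P_1,\dots,P_m)$ with $r\ge d$, then (0.1) holds with $N\le r+C$. Conversely, suppose that all $P_j$ are positive at some point of $\mathbf S\cap\{x_0=0\}$. Then (0.1) implies $P\in M_{N+d}(P_1,\dots,P_m)$.*

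*Proof.* Average the representation of $P$ under $x\mapsto-x$. The multipliers become sums of squares of even or odd elements, that is, of restrictions of forms of degree at most $r$. Multiply the terms by powers of $\|x\|^2$ to make their degrees equal, and set $x_0=1$.

For the converse, the leading forms of the $p_j$ are positive on a common open set. Hence no cancellation occurs in the top degree of (0.1), and every term has degree at most $2N+2d$. It remains to homogenize. $\square$

Section 2 contains the localization, and Section 3 treats affine functions. The upper bounds are stated in Theorem 4.1 and the lower bounds in Theorems 5.1 and 5.3.

## 2. Localization results

Let $da$ be the invariant probability measure on $\mathbf S$. In this section the constants depend only on $n$. The first two lemmas are versions of the kernel method of [15], [6].

LEMMA 2.1. *For every $k\ge1$ there is a univariate polynomial $\varphi$ of degree $k$ such that $\varphi_a(x)=\varphi(\langle a,x\rangle)$ satisfies, for $x\in\mathbf S$,*
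$$\int\varphi_a(x)^2\,da=1,\qquad\int\varphi_a(x)^2\|x-a\|^{2s}\,da\le Ck^{-2s}\quad(s=1,2).$$
*These integrals do not depend on $x$.*

*Proof.* The variable $t=\langle a,x\rangle$ has density proportional to $(1-t^2)^{(n-2)/2}$, and $\|x-a\|^2=2(1-t)$. Let $t_1>t_2$ be the two largest zeros of the corresponding orthogonal polynomial of degree $k+2$. Then $1-t_2\le Ck^{-2}$ [17, Th. 8.9.1]. Divide that polynomial by $(t-t_1)(t-t_2)$ and normalize, to get $\varphi$. Gauss quadrature with $k+2$ nodes is exact for $(1-t)^s\varphi^2$, $0\le s\le2$, and only the nodes $t_1,t_2$ contribute. $\square$

LEMMA 2.2. *If $f\in A_d$, then $2\|f\|\pm f\in\Sigma_{Cd}$.*

*Proof.* The operator $Kf(x)=\int\varphi_a(x)^2f(a)\,da$ preserves $A_d$, by the Funk–Hecke formula. Bernstein's inequality on great circles gives $|f(a)-f(x)|\le\frac\pi2 d\|f\|\,\|x-a\|$. By Lemma 2.1, $\|K-I\|\le Cd/k$ on $A_d$. Choose $k$ of order $d$ so that this is at most $1/2$. Then $f=Kf_1$ with $\|f_1\|\le2\|f\|$, and $2\|f\|\pm f=K(2\|f\|\pm f_1)\in\Sigma_k$. $\square$

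LEMMA 2.3. *Let $s\in\{1,2\}$ and $d\ge1$. Let $F$ be a sum of two forms of degrees at most $d$, each bounded by $\kappa$ on $\mathbf S$. Let $F_a$ be its Taylor polynomial of order $2s-1$ at $a\in\mathbf S$. Then*
$$Cd^{2s}\kappa\,\|x-a\|^{2s}\pm(F-F_a)\in\Sigma_{Cd}.$$

*Proof.* Taylor's formula gives $F-F_a=\sum_{|\alpha|=2s}(x-a)^\alpha R_\alpha$. Here $R_\alpha\in A_d$ is a weighted integral of $\partial^\alpha F$ over the segment $[a,x]$, so $\|R_\alpha\|\le Cd^{2s}\kappa$ by Kellogg's inequality. Write $(x-a)^\alpha=vw$, with monomials $v,w$ of degree $s$ in $x-a$. For $R=R_\alpha$ we have
$$4\|R\|(v^2+w^2)\pm4vwR=(2\|R\|\pm R)(v+w)^2+(2\|R\|\mp R)(v-w)^2 .$$
This lies in $\Sigma_{Cd}$ by Lemma 2.2. Finally, $\|x-a\|^{2s}-v^2$ and $\|x-a\|^{2s}-w^2$ are sums of squares. $\square$

The next statement removes the degree from the problem.

THEOREM 2.4. *There is a constant $C_0=C_0(n)\ge2$ with the following property. Let $S\subset\mathbf S$, let $G\subset A$ be finite, let $d,\kappa\ge1$, and put $\varepsilon=1/(C_0d^2\kappa)$. Suppose that $\ell+\varepsilon\in M_r(G)$ for every $\ell\in A_1$ with $\|\ell\|\le1$ and $\ell\ge0$ on $S$. Then every $f\in A_d$ with $\|f\|\le\kappa$ and $f\ge1$ on $S$ belongs to $M_{r+C_0d\sqrt\kappa}(G)$.*

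*Proof.* The even and odd parts of $f$ are restrictions of forms bounded by $\kappa$ on $\mathbf S$. Apply Lemma 2.3 with $s=1$ to the sum $F$ of these forms. Let $b=Cd^2\kappa\ge\kappa$ be the coefficient occurring there, and put
$$\ell_a=F_a+b\|x-a\|^2 .$$
This function is affine on $\mathbf S$, because $\|x-a\|^2=2-2\langle a,x\rangle$ there. The lemma gives $\ell_a\ge f$ and
$$f-\ell_a+2b\|x-a\|^2\in\Sigma_{Cd}.$$
In particular $\ell_a-1\ge0$ on $S$ and $\|\ell_a-1\|\le10b$. By hypothesis, $\ell_a-1+10b\varepsilon\in M_r(G)$. Adding the two relations,
$$f-1+10b\varepsilon+2b\|x-a\|^2\in M_{r+Cd}(G)\qquad(a\in\mathbf S).$$
Multiply by $\varphi_a^2$ and integrate in $a$. We obtain $f-1+10b\varepsilon+Cbk^{-2}\in M_{r+Cd+k}(G)$. For large $C_0$, and for $k$ a large multiple of $d\sqrt\kappa$, the last two summands are each at most $1/2$. $\square$

Without constraints one can expand to third order. The following lemma is an algebraic relative of the Fefferman–Phong decomposition of nonnegative functions [7]. Sums of squares of regularized Taylor polynomials have also been studied in optimization [19].

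LEMMA 2.5. *If $Q$ has degree at most three and $Q(h)+\|h\|^4\ge0$ on $\mathbf R^{n+1}$, then $Q+C\|h\|^4$ is a sum of squares of quadratic polynomials.*

*Proof.* The cone of these sums of squares is closed. So it suffices to prove $L(Q)\ge-CL(\|h\|^4)$ for every functional $L$ on quartics with $L(1)=1$ which is positive on nonzero squares. We construct a random vector $X$ that has the same moments as $L$ up to order three and satisfies $\mathbf E\|X\|^4\le CL(\|h\|^4)$. Then $L(Q)=\mathbf EQ(X)\ge-\mathbf E\|X\|^4$, as required.

After a dilation, $L(\|h\|^4)=1$. Put $\bar h=L(h)$ and $v=h-\bar h$. After a rotation, the matrix $(L(v_iv_j))$ is diagonal, with entries $s_0^2\le\dots\le s_n^2$ and $s_i>0$. The Cauchy–Schwarz and triangle inequalities for $L$ give
$$\|\bar h\|\le1,\qquad s_i\le1,\qquad L(v_j^2v_k^2)\le16,\qquad|L(v_iv_jv_k)|\le4s_i .$$
Split the tensor $(L(v_iv_jv_k))$ according to the least index. The part with least index $i$ is a symmetric tensor on $V_i=\operatorname{span}(e_i,\dots,e_n)$, with entries at most $4s_i$ in modulus. Fix unit vectors $w_{i\nu}\in V_i$ whose cubes form a basis of the symmetric tensors of order three on $V_i$. The whole tensor then equals
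$$\sum_{i,\nu}s_ia_{i\nu}\,w_{i\nu}^{\otimes3},\qquad|a_{i\nu}|\le C.$$

Let $J$ be the number of pairs $(i,\nu)$. For any $\beta>0$ and $\tau\in\mathbf R$ there is a centered two-valued random variable with variance $\beta$ and third moment $\tau$; its fourth moment is $\beta^2+\tau^2/\beta$. Take independent variables $\xi_{i\nu}$ of this kind, with $\beta=s_i^2/J$ and $\tau=s_ia_{i\nu}$. Their fourth moments are at most $C$.

The vector $Y=\sum\xi_{i\nu}w_{i\nu}$ has the required third moments. Its covariance is at most $\operatorname{diag}(s_j^2)$, because $s_i^2w_{i\nu}w_{i\nu}^{T}\le\operatorname{diag}(s_j^2)$. Let $Z$ be an independent centered Gaussian vector with the missing covariance, and take $X=\bar h+Y+Z$. $\square$

THEOREM 2.6. *If $P$ is a form of degree $2d\ge2$ and $1\le P\le\kappa$ on $\mathbf S$, then $P\in\Sigma_{Cd\kappa^{1/4}}$.*

*Proof.* The form $F=P-\|x\|^{2d}$ is nonnegative on $\mathbf R^{n+1}$. Its derivatives of order $i\le4$ are bounded by $Cd^i\kappa$ on the ball of radius $1+1/d$. Let $F_a$ be its cubic Taylor polynomial at $a\in\mathbf S$. Then
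$$F_a+Cd^4\kappa\|x-a\|^4\ge0\quad\text{on }\mathbf R^{n+1}.$$
For $\|x-a\|\le1/d$ this follows from Taylor's formula. Elsewhere the quartic term dominates each term of $F_a$.

Lemmas 2.5 and 2.3 now give $F+Cd^4\kappa\|x-a\|^4\in\Sigma_{Cd}$ for every $a$. Integrating against $\varphi_a^2$, we get $F+Cd^4\kappa k^{-4}\in\Sigma_{Cd+k}$. Since $P=F+1$ on $\mathbf S$, it suffices to take for $k$ a large multiple of $d\kappa^{1/4}$. $\square$

## 3. Affine functions positive on a semi-algebraic set

Fix $g=(g_1,\dots,g_m)$ in $A$, and let $S=\{g_1\ge0,\dots,g_m\ge0\}\subset\mathbf S$. Write $\Pi$ for the family of all products $g^J$.

The ingredients of this section are those of Zhao and Gan [18]: certificates of polynomial size, a Chebyshev multiplier, and Newman's rational approximation [13]. We give complete proofs, in the form needed for Theorem 2.4. The treatment of two generators goes back to Jacobi and Prestel [9].

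LEMMA 3.1. *Let $G=\Pi$, or let $m\le2$ and $G=g$. There are $D,K$ such that the following holds for $0<\varepsilon\le1/2$. If $\ell\in A_1$, $\|\ell\|\le1$, and $\ell\ge\varepsilon$ on $S$, then $\psi\ell=1+q$ with $\psi,q\in M_D(G)$. Moreover, all the sums of squares representing $\psi$ and $q$ have norm at most $\varepsilon^{-K}$.*

*Proof.* Let $\ell>0$ on $S$. The Positivstellensatz for the system $g_j\ge0$, $-\ell\ge0$ gives such an identity for $G=\Pi$, of degree bounded independently of $\ell$. This also covers $m=1$.

For $m=2$, write that identity as $-1=\alpha+\beta g_2$, with $\alpha,\beta$ in the preordering generated by $g_1$ and $-\ell$. That preordering lies in the quadratic module $\mathcal N=M-\ell M$, where $M=\bigcup_rM_r(g)$. Thus $\beta\in\mathcal N$, and also $-\beta=\alpha\beta+\beta^2g_2\in\mathcal N$. Hence
$$4\beta g_2=(g_2+1)^2\beta+(g_2-1)^2(-\beta)\in\mathcal N,$$
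and so $-1\in\mathcal N$. The degrees are still bounded.

If $\ell'$ is close to $\ell$, then
$$2\psi\ell'=1+2q+\bigl(1+2\psi(\ell'-\ell)\bigr),$$
and the last summand is a sum of squares of bounded degree, by Lemma 2.2. So, for a suitable fixed $D$, the infimum of the sizes of the certificates in $M_D(G)$ is a locally bounded function of $\ell$. Its supremum over the compact set of those $\ell$ with $\|\ell\|\le1$ and $\ell|_S\ge\varepsilon$ is therefore finite. This supremum is a monotone semi-algebraic function of $\varepsilon$, by quantifier elimination. Hence it is less than $\varepsilon^{-K}$ for some $K$ [3, §2.6]. $\square$

LEMMA 3.2. *Let $G\subset A$ be finite, $\ell\in A_1$, $\|\ell\|\le1$, and $\psi\in A_k$. Suppose that $\psi$ and $\psi\ell-1$ belong to $M_k(G)$. Then, for $0<\varepsilon\le1/2$,*
$$\ell+2\varepsilon\in M_r(G),\qquad r=C\Bigl(k+\varepsilon^{-1/2}\log\frac{2+\|\psi\|}{\varepsilon}\Bigr),$$
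*where $C$ depends only on $n$.*

*Proof.* A nonnegative affine function on $\mathbf S$ lies in $\Sigma_1$, so $1-\ell^2\in\Sigma_2$. Consequently, a univariate polynomial which is nonnegative on $[-1,1]$ becomes a sum of squares of comparable degree when evaluated at $\ell$.

Put $s(t)=T_j(1-t)^2$ and $h(t)=2+t^{4j+2}$. Then $h(t)\ge ts(t)$ on $\mathbf R$. This is clear for $t\le2$, and for $t\ge2$ we have $s(t)\le(2t)^{2j}\le t^{4j}$. The identity
$$6\|\psi\|-s(\ell)=s(\ell)(\psi\ell-1)+\psi\,\bigl(h(\ell)-\ell s(\ell)\bigr)+(2\|\psi\|-\psi)h(\ell)+2\|\psi\|\bigl(3-h(\ell)\bigr)$$
shows that $\Lambda-s(\ell)\in M_{C(k+j)}(G)$, where $\Lambda=1+6\|\psi\|$.

Take $j=\lceil\varepsilon^{-1/2}\log(4\Lambda/\varepsilon)\rceil$. Since $T_j(1+\varepsilon)\ge\frac12e^{j\sqrt\varepsilon}$, we have $s(t)\ge\Lambda/\varepsilon$ for $t\le-\varepsilon$. Thus $t+\varepsilon+\varepsilon s(t)/\Lambda\ge0$ on $[-1,1]$. The conclusion follows from
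$$\ell+2\varepsilon=\Bigl(\ell+\varepsilon+\frac\varepsilon\Lambda s(\ell)\Bigr)+\frac\varepsilon\Lambda\bigl(\Lambda-s(\ell)\bigr).\qquad\square$$

PROPOSITION 3.3. *There is $K_1\ge1$ such that the following holds for $0<\varepsilon\le1/2$ and every $\ell\in A_1$ with $\|\ell\|\le1$ and $\ell\ge0$ on $S$.*

(1) *If $G$ is as in Lemma 3.1, then $\ell+\varepsilon\in M_r(G)$ with $r=C\varepsilon^{-1/2}\log(1/\varepsilon)$.*

(2) *Let $u_1,\dots,u_m\in A$ have degrees bounded by a fixed constant and satisfy $\|u_j-g_j\|\le\varepsilon^{K_1}$. Let $W\in1+\Sigma_k$, and let $G=\{Wu^J:J\subset\{1,\dots,m\}\}$. Then $\ell+\varepsilon\in M_r(G)$ with $r=C\bigl(k+\varepsilon^{-1/2}\log(\|W\|/\varepsilon)\bigr)$.*

*Proof.* Apply Lemma 3.1 to $\ell'=(\ell+\varepsilon/2)/2$, obtaining $\psi\ell'=1+q$. Lemma 3.2, with $\varepsilon/8$ in place of $\varepsilon$, gives (1).

For (2), take the certificate with the generators $\Pi$ and replace every $g^J$ by $u^J$. This gives $\psi'\ell'=1+q'+e$, where $e$ has bounded degree and, for large $K_1$, $\|e\|\le1/4$. By Lemma 2.2, $1+2e\in\Sigma_C$. Hence
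$$2W\psi'\ell'-1=(W-1)+2Wq'+W(1+2e)\in M_{k+C}(G).$$
Now apply Lemma 3.2 with the multiplier $2W\psi'$. $\square$

LEMMA 3.4. *For $0<\eta\le1/2$ there is $W\in\mathbf R[U_1,\dots,U_m]$ with the following properties. The polynomial $W-1$ is a sum of squares, $W\le\exp(C\log^2(1/\eta))$ on $[-1,1]^m$, and every $WU^J$ lies in the quadratic module $\mathcal M$ generated by the $U_j-\eta$ and the $1-U_j$. All degrees involved are at most $C\log(1/\eta)$, and $C$ depends only on $m$.*

*Proof.* Choose an integer $\nu\ge1$ such that $\tau=3^{1-\nu}$ satisfies $(1+\tau)^m\le2$. With $k=\lceil\log_2(1/\eta)\rceil$, write
$$\Phi(t)=\prod_{i=0}^k(1+2^it)^\nu=\beta(t)+t\alpha(t),$$
where $\alpha,\beta$ are even. They have nonnegative coefficients, and their constant terms are at least $1$. So $W=\prod_j\alpha(U_j)\beta(U_j)$ has the first two properties.

For $\eta\le t\le1$, some $2^it$ lies in $[1,2]$, whence $|\Phi(-t)|\le3^{-\nu}\Phi(t)$. It follows that $E=t\alpha-\beta=-\Phi(-t)$ satisfies $|E|\le\tau\beta$ on $[\eta,1]$. Put $\beta_j=\beta(U_j)$ and $E_j=E(U_j)$. Since
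$$(1-\eta)(t-\eta)(1-t)=(t-\eta)^2(1-t)+(1-t)^2(t-\eta),$$
we obtain $\tau^2\beta_j^2-E_j^2\in\mathcal M$. By telescoping, $\tau^{2|I|}(\beta^I)^2-(E^I)^2\in\mathcal M$ for every subset $I$. Adding $(\tau^{|I|}\beta^I+E^I)^2$ gives $\tau^{|I|}(\beta^I)^2+\beta^IE^I\in\mathcal M$. Expanding the product below over the subsets $I\subset J$, we find
$$\prod_{j\in J}\beta_j(\beta_j+E_j)-\bigl(2-(1+\tau)^{|J|}\bigr)(\beta^J)^2\in\mathcal M.$$
So the product lies in $\mathcal M$. Multiplying it by the sum of squares $\prod_{j\notin J}\alpha(U_j)\beta(U_j)$ gives $WU^J$. $\square$

## 4. Size of the denominators

We can now prove the upper bounds.

THEOREM 4.1. *Let $g_1,\dots,g_m\in A$, $m\ge1$, define $S\subset\mathbf S$, and let $d,\kappa\ge1$. If $f\in A_d$, $\|f\|\le\kappa$, and $f\ge1$ on $S$, then*
$$f\in M_{C\Omega_m(d,\kappa)}(g)\qquad\text{and}\qquad f\in M_{C\Omega_1(d,\kappa)}(\Pi).$$
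*For every $m\ge0$ and all real polynomials $p_1,\dots,p_m$ of even degrees, each $p$ satisfying (0.2) has a representation (0.1) with $N\le C\,\Omega_m(d,\kappa)$.*

*Proof.* Let $\varepsilon=1/(C_0d^2\kappa)$. For $\Pi$, and for $m\le2$, combine Theorem 2.4 with Proposition 3.3(1).

For $m\ge3$, rescale the $g_j$ so that $\|g_j\|\le1/4$. Then $1/2-g_j\in\Sigma_C$ by Lemma 2.2. Put $\eta=\varepsilon^{K_1}$ and $u_j=g_j+\eta$, and evaluate the polynomial $W$ of Lemma 3.4 at $u$. Proposition 3.3(2) and Theorem 2.4 give
$$f\in M_r(\{Wu^J\}),\qquad r\le C\varepsilon^{-1/2}\log^2(1/\varepsilon)\le C\,\Omega_3(d,\kappa).$$
Since $u_j-\eta$ and $1-u_j$ belong to $M_C(g)$, every $Wu^J$ belongs to $M_{C\log(1/\varepsilon)}(g)$. This proves the first assertion.

The second follows by Lemma 1.1, using Theorem 2.6 when $m=0$. $\square$

The next result makes the dependence on the degree explicit in the general bounds of [2] and [18].

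COROLLARY 4.2. *Let $g_1,\dots,g_m\in\mathbf R[t]$ generate a quadratic module $\mathcal Q$ containing $1-\|t\|^2$. Let $f$ have degree at most $d$, with $f\ge1$ wherever all $g_j\ge0$, and $|f|\le\kappa$ on the unit ball, where $d,\kappa\ge1$. Then $f$ has a representation in $\mathcal Q$ of degree at most $Cd\sqrt\kappa\log^2(2d\kappa)$. With the preordering in place of $\mathcal Q$, in both hypothesis and conclusion, degree $Cd\sqrt\kappa\log(2d\kappa)$ suffices.*

*Proof.* Regard polynomials in $t$ as functions of $x'=(x_1,\dots,x_n)$ on $\mathbf S$. Averaging under $x_0\mapsto-x_0$ turns a sum of squares into $\sigma(x')+(1-\|x'\|^2)\sigma'(x')$, with sums of squares $\sigma,\sigma'$. So the assertion for preorderings follows from Theorem 4.1.

For $\mathcal Q$, rescale the $g_j$ so that $1/2-g_j\in\mathcal Q$ and $|g_j|\le1/2$ on the ball of radius $2$. Put
$$\varepsilon=\frac1{3C_0d^2\kappa},\qquad\eta=c\,\varepsilon^{K_1},\qquad R=\sqrt{1+\eta},$$
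with $c$ small. By the inequalities of Markov and Chebyshev on lines through the origin, $|f(Rx')-f(x')|\le Cd^2\kappa\eta\le1/2$ on the unit ball. Thus $\tilde f=2f(Rx')$ is at least $1$ on $S$, and $\|\tilde f\|\le3\kappa$.

Let $u_j=g_j(Rx')+\eta$ for $j\le m$, and let $u_{m+1}=1-\|x'\|^2$. Evaluate at $u$ the polynomial $W$ of Lemma 3.4 for $m+1$ variables and the parameter $\eta/2$. Proposition 3.3(2) and Theorem 2.4 represent $\tilde f$ with the generators $Wu^J$, $J\subset\{1,\dots,m\}$, within the asserted degree.

Average in $x_0$ and substitute $x'=t/R$. The weights which occur are $1$, $u_{m+1}$, and the $Wu^J$ with $J\subset\{1,\dots,m+1\}$. In the variable $t$, all $u_j-\eta/2$ and $1-u_j$ lie in $\mathcal Q$, with bounded degree. Lemma 3.4 completes the proof. $\square$

By duality we obtain a truncated counterpart of the moment representation [14, Cor. 3.3].

COROLLARY 4.3. *Let $S\ne\emptyset$ and $r\ge2$. Let $L$ be a linear functional on $A$ which is nonnegative on $M_r(g)$, with $L(1)=1$. If $d\ge1$ and $\gamma=Cd^2r^{-2}\log^4r\le1$, then there is a probability measure $\mu$ on $S$ such that $|L(f)-\int f\,d\mu|\le\gamma\|f\|$ for all $f\in A_d$.*

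*Proof.* Let $f\in A_d$ and $\|f\|\le1$. Apply Theorem 4.1 to $(f-\min_Sf+\gamma)/\gamma$, with $\kappa=3/\gamma$. For large $C$ it gives $L(f)\ge\min_Sf-\gamma$. The minimax theorem, applied to the unit ball of $A_d$ and the probability measures on $S$, yields $\mu$. $\square$

## 5. Extremal polynomials

Let $d\ge2$, and let $j$ be the largest odd integer not exceeding $d/2$, so that $j\ge d/6$. The function $S_j(s)=\sin(j\arcsin s)$ is an odd polynomial of degree $j$, and $|S_j(s)|\le\min(1,j|s|)$ on $[-1,1]$.

All objectives and constraints below are even elements of $A$ which do not vanish identically on $\{x_0=0\}$. They are therefore restrictions of homogenizations, and for the objectives the degree can be taken to be $2d$. The constants $c,C,\kappa_0$ in this section are absolute.

The local models resemble the fixed-degree examples of [2] and [18], and the extrapolation argument originates with Stengle [16]. The objectives are designed to vary at the scale $1/d$.

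THEOREM 5.1. *Let $m=0$ and $n\ge3$. For all $d\ge2$ and $\kappa\ge\kappa_0$ there is $p$ satisfying (0.2) for which (0.1) forces $N\ge c\,d\kappa^{1/4}$.*

*Proof.* The Choi–Lam form [4]
$$Q(y)=y_0^4+y_1^2y_2^2+y_2^2y_3^2+y_3^2y_1^2-4y_0y_1y_2y_3$$
is nonnegative and is not a sum of squares. Fix $B\ge1$ such that $1+BQ(1,h)$ lies outside the closed cone of sums of squares of quadratic polynomials in $h\in\mathbf R^3$. Put $\gamma=(9B/\kappa)^{1/4}\le1$, $\delta=\gamma/j$, and
$$f=1+B\,Q\bigl(x_0,\ S_j(x_1)/\gamma,\ S_j(x_2)/\gamma,\ S_j(x_3)/\gamma\bigr).$$
Then $f\in A_{2d}$ and $1\le f\le\kappa$.

Suppose that $f=\|q\|^2$ for a vector $q$ with entries in $A_r$, and that $r\delta\le1$. On a great circle through $e_0$, parametrized by $\theta\in[-\pi,\pi]$, we have
$$\|q(\theta)\|\le C(1+|\theta|/\delta)^2\le C(r\delta)^{-2}(1+r|\theta|)^2 .$$
The Fejér polynomial $\chi(\theta)=\bigl(\sin(r\theta/2)/(r\sin(\theta/2))\bigr)^2$ is at most $C(1+r|\theta|)^{-2}$, and it is at least $1/2$ for $|\theta|\le1/r$. Bernstein's inequality, applied to $\chi q$ and to $\chi$, gives $\|q'''(\theta)\|\le Cr\delta^{-2}$ for $|\theta|\le1/r$.

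Let $\exp$ be the exponential map of $\mathbf S$ at $e_0$, restricted to the span of $e_1,e_2,e_3$. For $\|h\|\le1$, the vector $q(\exp\delta h)$ differs from its quadratic Taylor polynomial in $h$ by at most $Cr\delta$. On the other hand,
$$f(\exp\delta h)=1+BQ(1,h)+O(\gamma^2).$$
If both $\gamma$ and $r\delta$ are small enough, this contradicts the choice of $B$. Hence $r\ge c/\delta\ge c\,d\kappa^{1/4}$ for $\kappa\ge\kappa_0$. By Lemma 1.1 this applies to $r=N+d$, and the term $d$ is absorbed by enlarging $\kappa_0$. $\square$

The second logarithm comes from the following lemma. An estimate of this type appears in [18], and rapidly growing moments of the kind used in the proof are familiar from [5].

LEMMA 5.2. *Let $V_0,\dots,V_3$ be vector-valued power series in $(\xi,\zeta)$ whose coefficients are real and have norm at most $\Lambda^{1/2}$. Suppose that*
$$-1=V_0\cdot V_0+\xi\,V_1\cdot V_1+\zeta\,V_2\cdot V_2-(\xi\zeta+\eta)\,V_3\cdot V_3 .$$
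*If $\eta>0$ is small enough, then $\log\Lambda\ge c\log^2(1/\eta)$.*

*Proof.* Put $\rho=\sqrt\eta$. Define a functional on polynomials by
$$L(\xi^{\alpha_1}\zeta^{\alpha_2})=\mu_\alpha=(-1)^{\alpha_1\alpha_2}\rho^{\alpha_1+\alpha_2}\,16^{\alpha_1^2+\alpha_2^2}.$$
For $\gamma\in\{0,1\}^2$ we have
$$|\mu_{\alpha+\beta+\gamma}|=16^{-\|\alpha-\beta\|^2}|\mu_{2\alpha+\gamma}\,\mu_{2\beta+\gamma}|^{1/2},\qquad\sum_{\nu\in\mathbf Z^2\setminus\{0\}}16^{-\|\nu\|^2}<\tfrac12 .$$
For a real polynomial $q$, put $D_\gamma=\sum_\alpha q_\alpha^2|\mu_{2\alpha+\gamma}|$. By diagonal dominance,
$$\tfrac12D_\gamma\le(-1)^{\gamma_1\gamma_2}L(\xi^{\gamma_1}\zeta^{\gamma_2}q^2)\le\tfrac32D_\gamma .$$
Also $D_{(1,1)}\ge256\,\eta D_{(0,0)}$. Hence $L$ is nonnegative on $q^2$, $\xi q^2$, $\zeta q^2$ and $-(\xi\zeta+\eta)q^2$.

Let $k$ be the largest integer with $16^{2k+2}\le\rho^{-1/2}$. Truncate the $V_i$ at degree $k$ in the right side of the identity, add $1$, and call the result $E$. Then $L(E)\ge1$.

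On the other hand, $E$ has terms only in degrees $k+1,\dots,2k+2$, with coefficients at most $5(k+1)^2\Lambda$ in modulus. In these degrees $|\mu_\alpha|\le\rho^{k/2}$. Therefore $1\le5(2k+3)^4\Lambda\rho^{k/2}$. Since $k$ is of order $\log(1/\eta)$, the lemma follows. $\square$

THEOREM 5.3. *Let $m\in\{1,2\}$ and $n\ge2$, or let $m\ge3$ and $n\ge3$. There are fixed polynomials $p_1,\dots,p_m$ of even degrees with the following property. For all $d\ge2$ and $\kappa\ge\kappa_0$ there is $p$ satisfying (0.2) for which (0.1) forces $N\ge c\,\Omega_m(d,\kappa)$.*

*Proof.* Write $z=x_1$, $w=x_2$, $u=x_3$. Since constraints may be repeated, it suffices to treat two systems:

(a) $g_1=(z^2-w^2)(z^2+w^8)$;

(b) $g_1=uw$, $\ g_2=z(z+w)$, $\ g_3=(z^2-w^2)(g_1g_2+w^8)$.

In both cases $S\subset\{|z|\ge|w|\}$, and the constraints are simultaneously positive at a point with $x_0=0$.

*Step* 1. We define the objective. Put
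$$F(z)=j^2\int_0^zs\Bigl(\frac{S_j(s)}{js}\Bigr)^4ds .$$
This is an even polynomial of degree $4j-2$. It increases on $[0,1]$, and
$$F(1)\le j^2\int_0^\infty s\min\{1,(js)^{-4}\}\,ds=1.$$
For $0\le s\le1/j$ we have $S_j(s)\ge2js/\pi$, so $F(s)\ge j^2s^2/14$. For complex $|z|\le1/j$ we have $|S_j(z)|\le\sinh(\pi j|z|/2)$, so $|F(z)|\le Cj^2|z|^2$. Set
$$f=1+(\kappa-1)\bigl(F(z)-F(w)\bigr),\qquad\delta=\frac8{j\sqrt\kappa}.$$
Then $f\in A_{2d}$, $\|f\|\le\kappa$, and $f\ge1$ on $S$. For $\kappa\ge\kappa_0$ the number $\delta$ is as small as we please, and $f\le-3$ at $(z,w)=(0,\delta)$.

*Step* 2. We bound the multipliers. Suppose that $f=\sum_{i\ge0}g_i\,q_i\cdot q_i$, where $g_0=1$ and the vectors $q_i$ have entries in $A_r$. Restrict to $w=\delta$, $x_4=\dots=x_n=0$; the variable $u$ is omitted if $n=2$. There $q_i=a_i(u,z)+x_0b_i(u,z)$, with polynomials $a_i,b_i$ of degree at most $r$.

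On the set where $\delta^2\le u\le1/2$ and $2\delta\le|z|\le1/2$, every $g_i$ is at least $\delta^7$, and $|x_0|\ge1/2$. Since $\kappa\le64\delta^{-2}$ and both signs of $x_0$ occur, $\|a_i\|^2$ and $\|b_i\|^2$ are at most $C\delta^{-9}$ on this set.

By the Bernstein–Walsh inequality, a polynomial of degree at most $r$ which is bounded by $1$ on $[4\delta^2,1/4]$ is bounded by $e^{Cr\delta}$ on the complex disc of radius $\delta^2$ about $0$. We apply this in $u$. We also apply it in $z^2$, to the even part in $z$ and to the odd part divided by $z$. With the principal branch $x_0=(1-\delta^2-u^2-z^2)^{1/2}$, we obtain
$$\|q_i\|^2\le\Lambda:=C\delta^{-9}e^{Cr\delta}\qquad(u,z\in\mathbf C,\ |u|\le\delta^2,\ |z|\le\delta).\tag{5.1}$$

*Step* 3. In case (a), evaluate the representation at $u=z=0$, where $g_1=-\delta^{10}$ and $f\le-3$. This gives $\Lambda\ge3\delta^{-10}$, and so $r\ge c\,\delta^{-1}\log(1/\delta)$.

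In case (b), substitute
$$u=\delta^2\xi,\qquad z=\tfrac\delta2\bigl(\sqrt{1+4\delta\zeta}-1\bigr),\qquad|\xi|,|\zeta|\le1 .$$
Then $|z|\le2\delta^2$, and
$$g_1=\delta^3\xi,\qquad g_2=\delta^3\zeta,\qquad g_3=-\delta^6(\delta^2-z^2)(\xi\zeta+\delta^2).$$
On this bidisc $\kappa|F(z)|\le C\delta^2\le1$, so $\operatorname{Re}(-f)\ge2$. Thus $-f$ and $\delta^2-z^2$ have holomorphic square roots, which are real at real points.

Divide the representation by $-f$, and absorb the square roots of the positive factors into the $q_i$. This does not increase their norms. We arrive at the identity of Lemma 5.2 with $\eta=\delta^2$, and (5.1) bounds the coefficients by Cauchy's inequalities. Hence $\log\Lambda\ge c\log^2(1/\delta)$, and so $r\ge c\,\delta^{-1}\log^2(1/\delta)$.

Finally, $\delta^{-1}\ge d\sqrt\kappa/48$, and Lemma 1.1 allows us to take $r=N+d$. Enlarging $\kappa_0$ absorbs the term $d$. $\square$

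*Final remarks.* 1. Both bounds of Corollary 4.2 are optimal jointly in $d$ and $\kappa$, the first for $n\ge3$ and the second for $n\ge2$. Indeed, the objective and the constraints of Theorem 5.3 do not involve $x_0$. Adjoin the constraint $1-\|t\|^2$, which equals $x_0^2$ on $\mathbf S$. A representation on the ball then lifts to one on $\mathbf S$, to which Steps 2 and 3 apply.

2. Theorems 4.1, 5.1 and 5.3 settle the worst-case order of $N$ for all $m$ when $n\ge3$, and for $m=1,2$ when $n=2$. In the remaining low-dimensional cases the upper bounds hold, but we do not claim that they are optimal. For $n=2$ and $m\ge3$, system (a) leaves a gap of one logarithm.

3. For $m\ge1$ the constant in Theorem 4.1 depends on the constraints through Lemma 3.1, and we have not estimated it. For $m=0$ it depends only on $n$.
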